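\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\bar M}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\Db}{\bar D}
\newcommand{\pb}{\bar p}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\dG}{\partial_G u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Regularity for generated Jacobian equations]{Regularity for generated Jacobian equations by a comparison of volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillen and Kitagawa proved that very nice Aleksandrov solutions of a generated Jacobian equation, with right hand side between two positive constants, are strictly $G$-convex and locally $C^{1,\beta}$. We give a short proof under the same hypotheses. Both conclusions come from a single engulfing statement, obtained by comparing the volume of a section of the solution with the volume of a section of its dual. The argument needs no pointwise estimates, John ellipsoids, polar bodies, $G$-cones or localization theorem. An independent last section gives brief proofs of their two pointwise estimates as well.
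\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A generating function $G(x,y,z)$ determines a notion of convexity in which the functions $G(\cdot,y,z)$ replace affine functions. A $G$-convex function $u$ has a subdifferential $\dG$, and the equation studied here is
\begin{equation}\label{GJE}\tag{GJE}
 \Lambda^{-1}|A\cap\Omega_0|\le|\dG(A)|\le\Lambda|A\cap\Omega_0|
 \quad\text{for all Borel }A\subset\Omega .
\end{equation}
This is the weak form of a generated Jacobian equation in the sense of Trudinger \cite{Tru14}, with pinched right hand side. The choice $G=x\cdot y-z$ gives the Monge--Amp\`ere equation and $G=-c(x,y)-z$ gives optimal transport. Near-field reflector problems lead to functions $G$ that are nonlinear in $z$.

For the Monge--Amp\`ere equation, strict convexity and $C^{1,\beta}$ regularity are due to Caffarelli \cite{Caf90,Caf91,Caf92}. They were extended to costs satisfying the weak form of the Ma--Trudinger--Wang condition \cite{MTW05}, or a synthetic substitute for it, in \cite{FKM13,GK15,Vet15,CW16}. Guillen and Kitagawa \cite{GK17} proved them for $C^2$ generating functions that are quantitatively quasiconvex, a refinement of Loeper's maximum principle \cite{Loe09}. Their theorem is the subject of this paper.

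The proof in \cite[Sections 5--8]{GK17} has several stages. An Aleksandrov estimate and a sharp growth estimate are established first. These are applied to tilted sections to rule out interior extremal points of a contact set, and a separate argument deals with boundary points. The two estimates are then combined with a theorem on supporting hyperplanes \cite{FKM13b} to obtain the engulfing property. Rankin \cite{Ran21} later proved strict convexity under weaker conditions on the domains. His proof is for $C^3$ generating functions, and it also passes through $G$-cones and pointwise estimates. A strict curvature condition allows a different approach \cite{Loe09,Jeo21}, which does not reach the present borderline case.

Here the order is reversed. We prove an engulfing property first, directly from \eqref{GJE}, in a form that does not presuppose strict convexity (Proposition \ref{prop:engulf}). Strict convexity then follows from a first order Taylor expansion. The only fact about volumes of convex sets that we use is that a homothety of ratio $t$ multiplies volume by $t^n$.

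The closest earlier arguments known to us are those of Jhaveri and Savin \cite[Lemma 3.2]{JS21} and Figalli and Jhaveri \cite{FJ23}, for the quadratic cost and doubling measures. Like ours, they pass mass back and forth between source and target. They normalize a section by John's lemma and pack disjoint sets into the subdifferential of a cone; our Lemma \ref{lem:sections} and the shell argument of Section \ref{sec:engulf} take the place of those steps. Sublevel sets of the duality gap also appear in the preprint \cite{OAI26}, which treats the squared distance on closed manifolds by other methods. Three ingredients below are borrowed, although we prove them in full. The convexity of sections is in \cite{FKM13,GK17}. The use of directions pointing into the target to locate an exposed point of a contact set comes from \cite{Caf92,FKM13,GK15}. The differential inequality that turns engulfing into a H\"older estimate is due to Forzani and Maldonado \cite{FM04}, and was adapted in \cite{FKM13,GK17}.

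\subsection{Strategy: sections and dual sections}
Take $G=x\cdot y-z$, and let $\delta(x,y)=u(x)+u^*(y)-x\cdot y\ge0$, where $u^*$ is the Legendre transform. Consider the convex sets
\[
 S(y,h)=\{\delta(\cdot,y)\le h\},\qquad S^*(x,h)=\{\delta(x,\cdot)\le h\}.
\]
The function $\delta(\cdot,y)-\delta(\cdot,y_0)$ is affine. Hence, for $x_0,x_1\in S(y_0,h)$ and any $y$,
\begin{equation}\label{eq:model}
 (1-t)\,\delta(x_0,y)\le\delta\big((1-t)x_0+tx_1,\,y\big)+h .
\end{equation}
The same holds with the two variables exchanged.

Suppose that $\delta(x_0,y_0)=0$ and $x_1\in S(y_0,h)\cap S(y_1,h)$. We want to show that $\delta(x_0,y_1)\le Ch$. Put $S=S(y_0,h)$ and $K=S^*(x_1,3h)$, and ignore boundaries for the moment. Three applications of \eqref{eq:model} give the following.
\begin{enumerate}
\item The image $W$ of $\frac13(x_0+x_1+S)$ under $\partial u$ lies in $K\cap S^*(x_0,3h)$. The equation gives $|S|\le C|W|$.
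\item The set $K\cap S^*(x_0,3h)$ lies in a shell along the boundary of $K$, of relative thickness $\sigma=Ch/\delta(x_0,y_1)$. So $|W|\le n\sigma|K|$.
\item The preimage of $\frac13(y_0+y_1+K)$ lies in $S(y_0,9h)$. The equation gives $|K|\le C|S|$.
\end{enumerate}
Thus $|S|\le C\sigma|S|$, which is the desired bound. This argument carries over to general $G$ because quantitative quasiconvexity gives \eqref{eq:model} up to a constant factor.

\subsection{Notation}
Throughout, $M$ and $\Mb$ are complete $n$-dimensional Riemannian manifolds, with points $x$ and $y$ and derivatives $D$ and $\Db$ respectively. The sets $\Omega\subset M$ and $\Ob\subset\Mb$ are bounded, open and connected, with closures $X$ and $Y$. We write $|A|$, $A^{\inte}$ and $A^{\cl}$ for volume, interior and closure.

\medskip
\begin{tabular}{lll}
Symbol & Meaning & Location\\ \hline
$H$, $p_m$, $\pb_{x,a}$ & dual function, coordinates & Section \ref{sec:basic}\\
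$L$, $Q$, $\tau$ & constants, weight & Section \ref{sec:geometry}\\
$J$, $J'$, $h_0$ & ranges of heights & Section \ref{sec:functions}\\
$v$, $m_y$, $\delta$, $\delta^*$ & transform, gaps & Section \ref{sec:functions}\\
$S(y,h)$, $S^*(x,h)$ & section, dual section & Section \ref{sec:sections}
\end{tabular}

\section{Statement of main results}

\textbf{Structural assumptions.} We assume the following; the terms are defined in Section \ref{sec:elements}. All of these assumptions are contained in those of \cite[Section 2]{GK17}.
\begin{enumerate}
\item[(I)] $G:M\times\Mb\times\R\to\R$ is $C^1$, its mixed second derivatives $\Db DG$, $DG_z$, $\Db G_z$ exist and are continuous, and $G_z<0$.
\item[(II)] Conditions (Unif), (Nondeg), (Twist) and (DomConv) hold for an open interval $I=(\underline u,\overline u)$, possibly unbounded.
\item[(III)] Conditions (QQConv) and (QQConv$^*$) hold.
\item[(IV)] $u:\Omega\to\R$ is a very nice $G$-convex function, with very nice interval $J$.
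\end{enumerate}
A constant is \emph{structural} if it depends only on $G$, $\Omega$, $\Ob$ and $J$. We call $u$ an \emph{Aleksandrov solution} if \eqref{GJE} holds, where $\Omega_0$ is the support of the measure $|\dG(\cdot)|$. We then set $\Ob_0=\dG(\Omega_0)$.

The main results are the next two theorems, which are \cite[Theorems 2.3 and 2.4]{GK17}.

\begin{thm}\label{thm:strict}
Let $u$ be an Aleksandrov solution with $\Omega_0^{\cl}\subset\Omega$ and $\Ob_0^{\cl}\subset\Ob$. Assume that $\pb_{x_*,u(x_*)}(\Ob_0)$ is convex for some $x_*\in\Omega_0^{\inte}$. Then $u$ is strictly $G$-convex at every $x\in\Omega_0^{\inte}$: a $G$-affine function supporting $u$ at $x$ agrees with $u$ at no other point.
\end{thm}

\begin{thm}\label{thm:holder}
Assume in addition that $G$ is $C^{1,\alpha}$ in $x$, uniformly in $(y,z)$, for some $\alpha\in(0,1]$. Then $u\in C^{1,\beta}_{loc}(\Omega_0^{\inte})$, where $\beta>0$ depends only on $\alpha$, $\Lambda$ and structural constants.
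\end{thm}

In \cite{GK17} strict convexity is asserted at the point $x_*$ only. Our proof gives it at all points at no extra cost.

The pointwise estimates \cite[Theorems 2.1 and 2.2]{GK17} play no part in our proofs of Theorems \ref{thm:strict} and \ref{thm:holder}. They are of independent interest, so we prove them too. In both statements $m$ is a $G$-affine function and $S=\{x\in X: u(x)\le m(x)\}$, and no equation is assumed.

\begin{thm}\label{thm:aleks}
There are structural $\epsilon,C>0$ with the following property. Suppose that $m$ is nice, $S\subset\Omega$ and $\operatorname{diam}S<\epsilon$. Then for every $x_0\in S^{\inte}$ and every unit vector $\omega$,
\[
 (m(x_0)-u(x_0))^n\le C\,\frac{d_\omega}{l_\omega}\,|S|\,|\dG(S)| .
\]
Here $d_\omega$ is the distance from $p_m(x_0)$ to the supporting hyperplane of $p_m(S)$ with outer normal $\omega$, and $l_\omega$ is the greatest length of a segment in $p_m(S)$ parallel to $\omega$.
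\end{thm}

\begin{thm}\label{thm:growth}
Suppose that $m(X)\subset J$. Let $A\subset\Omega$ be measurable with $|A|>0$, and suppose that $p_m(S)$ contains the dilation of $p_m(A)$ by the factor $2$ about its center of mass. Then, for a structural $C$,
\[
 |A|\,|\dG(A)|\le C\sup_A\,(m-u)^n .
\]
\end{thm}

Since $p_m(S)$ is convex, the ball condition in \cite[Theorem 2.1]{GK17} implies $S\subset\Omega$, and the factor $2$ in Theorem \ref{thm:growth} may be replaced by any larger one. The remaining result of \cite{GK17}, a fourth order criterion for (III), concerns the hypotheses only and is not revisited.

\subsection{Overview of the rest of the paper}
Section \ref{sec:elements} gives the definitions and proves the analogue of \eqref{eq:model}. Section \ref{sec:engulf} contains the comparison of volumes. Theorems \ref{thm:strict} and \ref{thm:holder} are deduced from it in Sections \ref{sec:strict} and \ref{sec:holder}. Section \ref{sec:pointwise}, which is used nowhere else, proves Theorems \ref{thm:aleks} and \ref{thm:growth}.

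\section{Elements of generating functions}\label{sec:elements}

\subsection{Basic definitions}\label{sec:basic}
The dual function $H$ is defined by $G(x,y,H(x,y,a))=a$. It is $C^1$, and its derivative $H_u$ in the last variable equals $1/G_z<0$. A function $m=G(\cdot,y,z)$ with $y\in Y$ is called \emph{$G$-affine} with \emph{slope} $y$. It is \emph{nice} if $m(X)\subset I$. For such $m$, and for $(x,a)\in X\times I$, set
\[
 p_m=-\frac{\Db G}{G_z}(\cdot,y,z)=\Db H(\cdot,y,m(\cdot)),\qquad
 \pb_{x,a}=DG(x,\cdot,H(x,\cdot,a)).
\]
These maps take values in $T^*_y\Mb$ and $T^*_xM$ respectively. Assumption (II) consists of the following.
\begin{itemize}
\item[] (Unif) $H$ is defined on $X\times Y\times I$.
\item[] (Nondeg) $E=\Db DG-G_z^{-1}DG_z\otimes\Db G$ is invertible at every point of $X\times Y\times\R$ where $G\in I$.
\item[] (Twist) Each $p_m$ is injective on $X$, and each $\pb_{x,a}$ is injective on $Y$.
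\item[] (DomConv) Each $p_m(X)$ and each $\pb_{x,a}(\Ob)$ is convex.
\end{itemize}
The differentials of $p_m$ and $\pb_{x,a}$ are $-E^T/G_z$ and $E$, so both maps are $C^1$ coordinate systems. As long as the values of $m$, or the number $a$, stay in a fixed compact part of $I$, they distort volume by a bounded factor. By (DomConv), $\pb_{x,a}(Y)$ is convex and $|Y\setminus\Ob|=0$.

\subsection{$G$-convex geometry}\label{sec:geometry}
An \emph{$m$-segment} is a curve $x_t\in X$, $t\in[0,1]$, with $p_m(x_t)$ affine in $t$. An \emph{$(x,a)$-segment} is a curve $y_t\in Y$ with $\pb_{x,a}(y_t)$ affine in $t$. Assumption (III) asks that for each compact interval $J'\subset I$ there be $Q_0\ge1$ such that the following hold for all $t\in(0,1)$.
\begin{itemize}
\item[] (QQConv) Let $m$ be nice, let $x_t$ be an $m$-segment along which $m\in J'$, and let $y\in Y$. Then $f(t)=H(x_t,y,m(x_t))$ satisfies
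\[
 G(x_t,y,f(0))-m(x_t)\le\frac{Q_0t}{1-t}\big[G(x_1,y,f(t))-m(x_1)\big]_+ .
\]
\item[] (QQConv$^*$) Let $y_t$ be an $(x',a)$-segment with $a\in J'$, and let $x\in X$. If $f(t)=G(x,y_t,H(x',y_t,a))$ takes all its values in $I$, then
\[
 f(t)-f(0)\le\frac{Q_0t}{1-t}\big[f(1)-f(t)\big]_+ .
\]
\end{itemize}

\begin{rem}
In \cite{GK17} the twist and nondegeneracy conditions are imposed on a set $\mathfrak g$, which by uniform admissibility contains every point of $X\times Y\times\R$ where $G\in I$. The two inequalities above are the cases $s'=s$ and $t'=t$ of the quasiconvexity conditions there. The first is displayed there without the positive part, and inserting it only weakens the hypothesis.
\end{rem}

Given $J'$, let $\mathcal Z$ be the smallest interval containing $H(X\times Y\times J')$. Choose $L\ge1$ with $L^{-1}\le-G_z\le L$ on the compact set $X\times Y\times\mathcal Z$. Then also $L^{-1}\le-H_u\le L$ on $X\times Y\times J'$. Set
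\[
 Q=L^2Q_0,\qquad \tau=\tau(t)=\frac{Qt}{1-t+Qt}.
\]
The function $\tau$ is increasing, $\tau\le Qt$, and $1-\tau\ge(1-t)/Q$. The next lemma says that quantitative quasiconvexity is convexity with the weight $t$ replaced by $\tau$.

\begin{lem}\label{lem:weights}
(a) Let $f$ be as in (QQConv). If $f(0)\le b_0$, $f(1)\le b_1$ and $b_0\le b_1$, then
\begin{equation}\label{eq:weights}
 f(t)\le(1-\tau)b_0+\tau b_1 .
\end{equation}

(b) Let $y_t$ be an $(x',a)$-segment with $a\in J'$, and put $\ell_t=G(\cdot,y_t,H(x',y_t,a))$. Let $w:X\to I$ be continuous, with $\ell_0,\ell_1\le w$ on $X$. Then $\ell_t\le w$ on $X$. More precisely,
\begin{equation}\label{eq:dualweights}
 \ell_t(x)\le(1-\tau)b+\tau w(x)\quad\text{whenever } b\in I,\ \ \ell_0(x)\le b\le w(x).
\end{equation}
\end{lem}

\begin{proof}
(a) We may assume $0<t<1$ and $f(t)>f(0)$. Substitute $m(x_t)=G(x_t,y,f(t))$ and $m(x_1)=G(x_1,y,f(1))$ in (QQConv). The bounds on $G_z$ give
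\[
 (1-t)\big(f(t)-f(0)\big)\le Qt\big(f(1)-f(t)\big),
\]
that is, $f(t)\le(1-\tau)f(0)+\tau f(1)$. For the same reason, \eqref{eq:weights} holds for every $f$ to which (QQConv$^*$) applies.

(b) The only issue is that $f(t)=\ell_t(x)$ might leave $I$. Suppose first that $\max f<\overline u$. To prove \eqref{eq:dualweights} we may assume $f(t)>b$. Let $t_0$ be the last time before $t$ at which $f=b$. Let $t_1$ be the first such time after $t$, or $t_1=1$ if there is none. On $[t_0,t_1]$ we have $f\in I$, so \eqref{eq:weights} applies to this subsegment. It excludes $f(t_1)=b$, so $t_1=1$. It then gives \eqref{eq:dualweights}, because $(t-t_0)/(1-t_0)\le t$.

Taking $b=w(x)$, we see that the open set $\{x\in X:\max_t\ell_t(x)<\overline u\}$ equals the closed set $\{x\in X:\max_t\ell_t(x)\le w(x)\}$. It contains $x'$, and $X$ is connected. So it is all of $X$.
\end{proof}

\subsection{$G$-convex functions}\label{sec:functions}

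\begin{DEF}
A $G$-affine function $m$ with slope in $\Ob$ \emph{supports} $u$ at $x\in\Omega$ if $m\le u$ in $\Omega$ and $m(x)=u(x)$. The set of slopes of such functions is $\dG(x)$. The function $u$ is \emph{$G$-convex} if $\dG(x)\ne\emptyset$ for every $x\in\Omega$. It is \emph{very nice}, with very nice interval $J$, if $J\subset I$ is a compact interval and every supporting function maps $X$ into $J$.
\end{DEF}

From now on we fix $\kappa>0$ such that the closed $\kappa$-neighborhood $J'$ of $J$ lies in $I$. The constants $L$ and $Q$ refer to this $J'$, and $h_0=\kappa/L$. The parameters $(y,z)$ of the supporting functions lie in the compact set $Y\times\mathcal Z$. Hence their supremum $u$ is locally Lipschitz and extends continuously to $X$, with values in $J$.

For $y\in Y$ define
\[
 v(y)=\max_{x\in X}H(x,y,u(x)),\qquad m_y=G(\cdot,y,v(y)).
\]
Thus $m_y$ is the highest $G$-affine function of slope $y$ lying below $u$ on $X$. We measure the failure of contact by either of the continuous functions
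\[
 \delta(x,y)=u(x)-m_y(x),\qquad \delta^*(x,y)=v(y)-H(x,y,u(x)).
\]
They are nonnegative, structurally bounded, and $L^{-1}\delta\le\delta^*\le L\delta$. Every $y\in Y$ has a \emph{contact point}, meaning an $x\in X$ with $\delta(x,y)=0$. Moreover $u=\max_{y\in Y}m_y$ on $X$, and $\dG(x)=\{y\in\Ob:\delta(x,y)=0\}$ for $x\in\Omega$.

For a nice $m$ and $y\in Y$, put
\begin{equation}\label{eq:g}
 g_y(x)=H(x,y,m(x))-v(y).
\end{equation}
Since $g_y(x)\le0$ exactly when $m(x)\ge m_y(x)$, we have $\{u\le m\}=\bigcap_y\{g_y\le0\}$. By Lemma \ref{lem:weights}(a), applied with an interval containing $m(X)$, \emph{the set $\{u\le m\}$ is convex in the coordinates $p_m$}. Where $m(x)\in J'$, the mean value theorem gives
\begin{equation}\label{eq:gdelta}
 g_y(x)=-\delta^*(x,y)+\lambda\,(u(x)-m(x))\quad\text{for some }\lambda\in[L^{-1},L].
\end{equation}

\subsection{Sections}\label{sec:sections}
For $h\ge0$ define the compact sets
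\[
 S(y,h)=\{x\in X:\delta^*(x,y)\le h\},\qquad S^*(x,h)=\{y\in Y:\delta(x,y)\le h\}.
\]
Let $y_0\in\dG(\Omega)$ and $h\le h_0$. Then $S(y_0,h)=\{u\le m\}$ for $m=G(\cdot,y_0,v(y_0)-h)$. Since $m_{y_0}(X)\subset J$, the bounds on $H_u$ and $G_z$ give
\begin{equation}\label{eq:lift}
 m(X)\subset J',\qquad m_{y_0}+h/L\le m\le m_{y_0}+Lh .
\end{equation}
\emph{Convex combinations in $S(y_0,h)$ are always taken in the coordinates $p_m$ of this $m$. Convex combinations in $S^*(x_0,h)$ are taken in the coordinates $\pb_{x_0,u(x_0)-h}$.} For $h\le h_0$, both systems distort volume by a structural factor.

\begin{lem}\label{lem:sections}
There is a structural $C_0$ such that the following hold for $0\le h\le h_0$.

(a) Let $y_0\in\dG(\Omega)$. Then $S(y_0,h)$ is convex. If $x_0,x_1\in S(y_0,h)$ and $x_t=(1-t)x_0+tx_1$, then
\[
 (1-t)\,\delta(x_0,y)\le C_0\big(\delta(x_t,y)+h\big)\quad\text{for all }y\in Y.
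\]

(b) Let $x_0\in X$. Then $S^*(x_0,h)$ is convex. If $y_0,y_1\in S^*(x_0,h)$ and $y_t=(1-t)y_0+ty_1$, then
\[
 (1-t)\,\delta(x,y_0)\le C_0\big(\delta(x,y_t)+h\big)\quad\text{for all }x\in X.
\]

(c) Let $y_0\in\dG(\Omega)$ and $h>0$. Then $|S(y_0,kh)|\le C_0k^n|S(y_0,h)|$ for all $k\ge1$. In particular $|S(y_0,h)|>0$.
\end{lem}

\begin{proof}
In (a) and (c), $m$ is as in \eqref{eq:lift} and $g_y$ is as in \eqref{eq:g}.

(a) Convexity was shown above. On $S(y_0,h)$ we have $0\le m-u\le Lh$, so \eqref{eq:gdelta} gives
$-\delta^*(\cdot,y)-L^2h\le g_y\le-\delta^*(\cdot,y)$ there. By Lemma \ref{lem:weights}(a),
\[
 -\delta^*(x_t,y)-L^2h\le g_y(x_t)\le-(1-\tau)\,\delta^*(x_0,y).
\]
The claim follows, since $1-\tau\ge(1-t)/Q$.

(b) Put $z_y=H(x_0,y,u(x_0)-h)$ and $\ell_y=G(\cdot,y,z_y)$. The conditions $y\in S^*(x_0,h)$, $z_y\ge v(y)$ and $\ell_y\le u$ are equivalent. When they hold, we also have $z_y\le H(x_0,y,u(x_0))+Lh\le v(y)+Lh$, and so $m_y-L^2h\le\ell_y\le m_y$. Lemma \ref{lem:weights}(b) with $w=u$ now shows that $S^*(x_0,h)$ is convex. With $b=u(x)-\min\{\delta(x,y_0),\kappa\}$ it gives
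\[
 -\delta(x,y_t)-L^2h\le\ell_{y_t}(x)-u(x)\le-(1-\tau)\min\{\delta(x,y_0),\kappa\}.
\]
As $\delta$ is bounded, the minimum is at least a structural multiple of $\delta(x,y_0)$.

(c) Let $x_0$ be a contact point of $y_0$, let $x_1\in S(y_0,kh)$, and join them by an $m$-segment. By \eqref{eq:gdelta} and \eqref{eq:lift}, $g_y(x_0)\le-h/L^2$ and $g_y(x_1)\le L^2kh$ for every $y$. For $t=1/(2QL^4k)$, Lemma \ref{lem:weights}(a) gives $g_y(x_t)\le0$ for every $y$, that is, $x_t\in S(y_0,h)$. So, in the coordinates $p_m$, the set $S(y_0,h)$ contains a homothetic image of $S(y_0,kh)$ of ratio $t$. Finally, $S(y_0,kh)=X$ for large $k$, which gives positivity.
\end{proof}

\section{The engulfing property}\label{sec:engulf}

The following proposition is the core of the paper. It does not require the sections to be small, and $S(y_0,h)$ is allowed to reach the boundary of $\Omega$.

\begin{prop}\label{prop:engulf}
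Let $u$ be an Aleksandrov solution and let $\theta\in(0,\frac12]$. There is $N\ge1$, depending only on $\theta$, $\Lambda$ and structural constants, with the following property. Let $x_0\in\Omega$, $y_0\in\dG(x_0)$, $y_1\in Y$ and $0<h\le h_0/N$, and assume that
\begin{enumerate}
\item[(i)] $(1-\theta)x_0+\theta S(y_0,h)\subset\Omega_0$,
\item[(ii)] $S(y_1,Nh)\subset\Omega$.
\end{enumerate}
If $S(y_0,h)$ meets $S(y_1,h)$, then $x_0\in S(y_1,Nh)$.
\end{prop}

\begin{proof}
Write $S=S(y_0,h)$ and pick $x_1\in S\cap S(y_1,h)$. Set
\[
 h_1=\max\{2C_0/\theta,L\}\,h,\qquad h_2=3LC_0h_1,\qquad K=S^*(x_1,h_1).
\]
We require $Nh\ge\max\{h_1,h_2\}$. Then $h_1\le h_0$, so $K$ is convex, and it contains $y_0$ and $y_1$. Below, $C$ depends on $\theta$, $\Lambda$ and structural constants, but not on $N$.

\smallskip
\noindent\emph{Step 1: from $S$ to $K$.} Let
\[
 A=(1-\theta)x_0+\tfrac\theta2x_1+\tfrac\theta2S,\qquad W=\dG(A).
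\]
By (i), $A\subset\Omega_0$. Hence \eqref{GJE} gives
\begin{equation}\label{eq:step1}
 |S|\le C|A|\le C|W|.
\end{equation}
For both $i=0$ and $i=1$, each $x\in A$ can be written as $\frac\theta2x_i+(1-\frac\theta2)x'$ with $x'\in S$. If $y\in\dG(x)$, Lemma \ref{lem:sections}(a) therefore gives $\frac\theta2\delta(x_i,y)\le C_0h$. Thus
\[
 W\subset K\cap S^*(x_0,h_1).
\]

\smallskip
\noindent\emph{Step 2: $W$ lies in a shell of $K$.} We may assume $\delta(x_0,y_1)>3C_0h_1$, since otherwise $\delta^*(x_0,y_1)\le h_2$ and we are done. Put
\[
 \sigma=\frac{3C_0h_1}{\delta(x_0,y_1)}\in(0,1),\qquad K_\sigma=\sigma y_1+(1-\sigma)K\subset K .
\]
For $y\in K_\sigma$, Lemma \ref{lem:sections}(b) gives $\sigma\delta(x_0,y_1)\le C_0(\delta(x_0,y)+h_1)$, that is, $\delta(x_0,y)\ge2h_1$. Hence $W\subset K\setminus K_\sigma$. In the coordinates of $K$, this shell makes up the fraction $1-(1-\sigma)^n\le n\sigma$ of the volume. So
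\begin{equation}\label{eq:step2}
 |W|\le C\sigma|K|.
\end{equation}

\smallskip
\noindent\emph{Step 3: from $K$ back to $S$.} Let $B=\frac13y_0+\frac13y_1+\frac13K$. Take $y\in B$, and let $x$ be a contact point of $y$. As in Step 1, Lemma \ref{lem:sections}(b) gives $\frac13\delta(x,y_i)\le C_0h_1$ for $i=0,1$. So $x\in S(y_0,h_2)\cap S(y_1,h_2)$, and $x\in\Omega$ by (ii). This shows that
\[
 B\cap\Ob\subset\dG\big(S(y_0,h_2)\cap\Omega\big).
\]
Using $|Y\setminus\Ob|=0$, then \eqref{GJE}, and then Lemma \ref{lem:sections}(c), we obtain
\begin{equation}\label{eq:step3}
 |K|\le C|B|\le C|S(y_0,h_2)|\le C|S|.
\end{equation}

\smallskip
Together, \eqref{eq:step1}--\eqref{eq:step3} give $|S|\le C\sigma|S|$. Since $|S|>0$, we get $\sigma\ge1/C$, and therefore $\delta^*(x_0,y_1)\le Ch$. It remains to take $N$ at least as large as this last constant.
\end{proof}

\section{Strict $G$-convexity}\label{sec:strict}

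Assume the hypotheses of Theorem \ref{thm:strict}. Fix $y_0\in\dG(\Omega_0^{\inte})$ and let $Z=S(y_0,0)$ be its contact set. By Lemma \ref{lem:sections}(a), $Z$ is connected. We must show that it is a single point. The first step is to perturb $y_0$ so as to single out one point of $Z$.

\begin{lem}\label{lem:exposed}
There are a point $x_e\in Z\cap\Omega$ and a curve $y_t\in\Ob_0$ issuing from $y_0$ such that, as $t\searrow0$:
\begin{enumerate}
\item[(a)] $\delta^*(x_e,y_t)=o(t)$;
\item[(b)] if points $x_t\in X$ satisfy $\delta^*(x_t,y_t)=o(t)$, then $x_t\to x_e$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\pb_{x_*,u(x_*)}(\Ob_0)$ is convex, and it has positive volume by \eqref{GJE}. So it has interior points. The $(x_*,u(x_*))$-segments from $y_0$ to these points stay in $\Ob_0$, and their initial velocities $e$ fill an open subset of $T_{y_0}\Mb$.

The map $P(x)=\Db H(x,y_0,u(x))$ is continuous on $X$. On $Z$ it agrees with $p_{m_{y_0}}$, so it is injective there. The convex function $e\mapsto\max_Z\ip{P}{e}$ is differentiable almost everywhere, and where it is differentiable the maximizer is unique. Hence we can choose one of the segments $y_t$ so that $\ip{P}{e}$ has a unique maximum point $x_e$ on $Z$. Then
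\[
 \psi(x)=\ip{P(x_e)-P(x)}{e}
\]
is continuous on $X$, vanishes at $x_e$, and is positive on $Z\setminus\{x_e\}$.

Since $H$ is $C^1$, we have, uniformly in $x\in X$,
\[
 \delta^*(x,y_t)-\delta^*(x,y_0)=v(y_t)-v(y_0)-t\ip{P(x)}{e}+o(t).
\]
Subtracting the same identity at $x=x_e$ gives
\begin{equation}\label{eq:taylor}
 \delta^*(x,y_t)=\delta^*(x,y_0)+\delta^*(x_e,y_t)+t\psi(x)+o(t).
\end{equation}
Suppose that $\delta^*(x_t,y_t)=o(t)$. The first two terms on the right of \eqref{eq:taylor} are nonnegative, so $\delta^*(x_t,y_0)\to0$ and $\limsup\psi(x_t)\le0$. Every limit point of $x_t$ therefore lies in $Z\cap\{\psi\le0\}=\{x_e\}$. This proves (b).

Because $y_t\in\Ob_0$, it has a contact point $x_t\in\Omega_0$. By (b) these points converge to $x_e$, so $x_e\in\Omega_0^{\cl}\subset\Omega$. Evaluating \eqref{eq:taylor} at them and using $\psi(x_t)\to0$ gives (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:strict}}
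Let $x_0$ be any point of $Z\cap\Omega_0^{\inte}$, so that $y_0\in\dG(x_0)$. The coordinate maps of the sections $S(y_0,h)$, $0\le h\le h_0$, form a compact family of continuous injections of $X$. They are thus uniformly bounded, and their inverses are equicontinuous. Hence a single small $\theta$ makes condition (i) of Proposition \ref{prop:engulf} hold for all these $h$. Let $N$ be the corresponding constant.

Set $h_t=\delta^*(x_e,y_t)+t^2$. Then $x_e\in S(y_0,h_t)\cap S(y_t,h_t)$, and $h_t=o(t)$ by Lemma \ref{lem:exposed}(a). By Lemma \ref{lem:exposed}(b), the sets $S(y_t,Nh_t)$ shrink to $x_e\in\Omega$, so condition (ii) holds for small $t$. The proposition gives $x_0\in S(y_t,Nh_t)$ for all small $t$. Hence $x_0=x_e$.

We have shown that the nonempty set $Z\cap\Omega_0^{\inte}$ equals $\{x_e\}$. It is thus both open and closed in the connected set $Z$, and so $Z=\{x_e\}$. \qed

\begin{rem}
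The convexity of the target was used only to produce an open set of directions $e$. An interior cone condition at each point of $\Ob_0$ would do equally well, provided that \eqref{GJE} holds.
\end{rem}

\section{H\"older regularity for the gradient}\label{sec:holder}

Small sections now lie in $\Omega_0$, so Proposition \ref{prop:engulf} applies with $\theta=\frac12$ and a uniform constant.

\begin{lem}\label{lem:symmetry}
Under the hypotheses of Theorem \ref{thm:strict} there is $\gamma>0$, depending only on $\Lambda$ and structural constants, such that every $\hat x\in\Omega_0^{\inte}$ has a neighborhood $U$ in which
\[
 \gamma\,\delta(x_0,y_1)\le\delta(x_1,y_0)\quad\text{for all }x_i\in U,\ y_i\in\dG(x_i),\ i=0,1.
\]
\end{lem}

\begin{proof}
There is $r>0$ such that $S(y,r)\subset\Omega_0$ for all $y\in\dG(B_r(\hat x))$. Otherwise, letting $r\to0$ and using compactness, we would find $\hat y\in\Ob_0^{\cl}\subset\Ob$ whose contact set contains both $\hat x$ and a point outside $\Omega_0^{\inte}$. This contradicts Section \ref{sec:strict}.

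Let $N$ correspond to $\theta=\frac12$, and put $h_*=\min\{r,h_0\}/N$. The function $\delta^*$ is uniformly continuous and $\delta^*(x_0,y_0)=0$. So $\delta^*(x_1,y_0)<h_*$ once $U\subset B_r(\hat x)$ is small enough. For $\delta^*(x_1,y_0)<h<h_*$, conditions (i) and (ii) hold, and $x_1\in S(y_0,h)\cap S(y_1,h)$. Hence $\delta^*(x_0,y_1)\le Nh$. Let $h\searrow\delta^*(x_1,y_0)$ and take $\gamma=1/(L^2N)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:holder}}
We follow the method of \cite{FM04}. Put $\beta=\min\{\gamma,\alpha/2\}$. Use a chart to identify a relatively compact neighborhood of $\hat x$ in $U$ with a Euclidean ball $B_{2\rho}$. The functions $m_y$ are uniformly $C^{1,\alpha}$ there. In this proof $C$ may depend on that bound and on $\rho$.

Fix $x_0\in B_\rho$, $y_0\in\dG(x_0)$ and a unit vector $e$. For $0\le s\le\rho$ set $x_s=x_0+se$ and $\phi(s)=\delta(x_s,y_0)$. The function $\phi$ is nonnegative and Lipschitz. Let $s\in(0,\rho)$ be a point where it is differentiable, pick $y\in\dG(x_s)$, and put $k(r)=(m_y-m_{y_0})(x_r)$. Then $k\le\phi$ with equality at $s$, so $k'(s)=\phi'(s)$. Also $k(0)=-\delta(x_0,y)$. Taylor's formula and Lemma \ref{lem:symmetry} give
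\[
 s\phi'(s)+Cs^{1+\alpha}\ge k(s)-k(0)=\phi(s)+\delta(x_0,y)\ge(1+\beta)\phi(s).
\]
Thus $(s^{-1-\beta}\phi)'\ge-Cs^{\alpha-\beta-1}$ almost everywhere. The right side is integrable at $0$, so integrating from $s$ to $\rho$ yields $\phi(s)\le Cs^{1+\beta}$.

Let $T_{x_0}$ be the first order Taylor polynomial of $m_{y_0}$ at $x_0$. We have shown that
\[
 |u(x)-T_{x_0}(x)|\le C|x-x_0|^{1+\beta}\quad\text{for }x_0\in B_\rho,\ |x-x_0|\le\rho .
\]
In particular $u$ is differentiable at $x_0$. If $x_0,x_0'\in B_{\rho/4}$ are at distance $r$, then $|T_{x_0}-T_{x_0'}|\le Cr^{1+\beta}$ on $B_r(x_0)$. Hence $|Du(x_0)-Du(x_0')|\le Cr^\beta$. \qed

\section{The pointwise estimates}\label{sec:pointwise}

The outline of the two proofs in this section is that of \cite[Sections 5 and 6]{GK17}; Lemma \ref{lem:weights} shortens the execution. Let $m=G(\cdot,y_0,z_0)$ be nice, let $S=\{u\le m\}$, and write $p=p_m$. Recall that $p(S)$ is convex. For $x\in X$ and $a\in J'$ define
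\[
 q_{x,a}(y)=Dp(x)^{-T}\big(\pb_{x,a}(y)-\pb_{x,a}(y_0)\big)\in T_{y_0}\Mb .
\]
This is an affine image of $\pb_{x,a}$. It distorts volume by a structural factor when $m(x)\in J'$. Since $DH=-H_u\,DG$, along an $m$-segment we have
\begin{equation}\label{eq:derivative}
 \frac{d}{dt}H(x_t,y,m(x_t))=|H_u|\,\ip{p(x_1)-p(x_0)}{q_{x_t,m(x_t)}(y)} .
\end{equation}

\subsection{Proof of Theorem \ref{thm:aleks}}
We may assume that $h=m(x_0)-u(x_0)>0$. As $S\subset\Omega$, we have $m=u$ on the boundary of $S$. So $z_0\in\mathcal Z$, and $m(S)\subset J'$ if $\epsilon$ is small. Let $w=\max\{u,m\}$ and
\[
 K=\{y\in Y: \ell_y\le w\text{ on }X\},\qquad \ell_y=G(\cdot,y,H(x_0,y,u(x_0))).
\]
Then $y_0\in K$, and $q_{x_0,u(x_0)}(K)$ is convex by Lemma \ref{lem:weights}(b). Each $y\in K$ has a contact point in $S$. Indeed, if $\ell_y=m_y$ then $x_0$ is one. Otherwise $\ell_y>m_y$, and any contact point $x$ satisfies $u(x)<\ell_y(x)\le w(x)$, so that $x\in S$. Hence $|K|\le|\dG(S)|$.

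We claim that, given $\eta>0$, if $\epsilon$ is small then for each unit vector $\nu\in T_{y_0}\Mb$ there are $y_\nu\in K$ and $\lambda_\nu$ with
\begin{equation}\label{eq:claim}
 \lambda_\nu\ge\frac{h}{QL^2d_\nu},\qquad |q_{x_0,u(x_0)}(y_\nu)-\lambda_\nu\nu|\le\eta\lambda_\nu .
\end{equation}
Let $x_\nu$ maximize $\ip{p}{\nu}$ on $S$. Then $m(x_\nu)=u(x_\nu)$ and $d_\nu=\ip{p(x_\nu)-p(x_0)}{\nu}$. Write $q=q_{x_\nu,u(x_\nu)}$. The set $R=q(S^*(x_\nu,0))$ is compact and convex. Since $u=\max_y m_y$, the one-sided derivative of $(u-m)\circ p^{-1}$ at $p(x_\nu)$ in a direction $\zeta$ is $\max_R\ip{\zeta}{\cdot}$. If $R$ missed the ray $[0,\infty)\nu$, separation would give a $\zeta$ for which this derivative is negative and $\ip{\zeta}{\nu}>0$. That contradicts the choice of $x_\nu$. So there is $y^*\in S^*(x_\nu,0)$ with $q(y^*)$ on the ray.

Along the $(x_\nu,u(x_\nu))$-segment from $y_0$ to $y^*$, the $G$-affine functions through $(x_\nu,u(x_\nu))$ pass continuously from $m$ to $m_{y^*}$. They stay below $w$ by Lemma \ref{lem:weights}(b). One of them, say $G(\cdot,y_\nu,z)$, takes the value $u(x_0)$ at $x_0$. Thus $y_\nu\in K$ and $q(y_\nu)=\lambda_\nu\nu$ with $\lambda_\nu\ge0$.

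On the $m$-segment from $x_0$ to $x_\nu$, the function $f(t)=H(x_t,y_\nu,m(x_t))-z$ has $f(0)\le-h/L$ and $f(1)=0$. Lemma \ref{lem:weights}(a) gives $f(t)\le-(1-t)h/(QL)$, so $f'(1)\ge h/(QL)$. By \eqref{eq:derivative}, $f'(1)\le L\lambda_\nu d_\nu$. This proves the first half of \eqref{eq:claim}. For the second half, note that $q_{x_0,u(x_0)}\circ q^{-1}$ is defined on a convex set and fixes $0$. By uniform continuity of $E$, $G_z$ and $u$, its differential is within $\eta$ of the identity once $\epsilon$ is structurally small.

By John's lemma there is an orthonormal basis $e_1,\dots,e_n$ along which the widths $w_i$ of $p(S)$ satisfy $w_1\cdots w_n\le C|S|$. Number it so that $|\omega\cdot e_1|\ge n^{-1/2}$. Then $l_\omega\le\sqrt n\,w_1$, $d_{e_i}\le w_i$ and $|\det(\omega,e_2,\dots,e_n)|\ge n^{-1/2}$. Apply \eqref{eq:claim} to $\nu=\omega,e_2,\dots,e_n$, with $\eta$ small in terms of $n$. The convex set $q_{x_0,u(x_0)}(K)$ contains the simplex spanned by $0$ and the $n$ resulting points. Therefore
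\[
 |\dG(S)|\ge|K|\ge\frac{h^n}{C\,d_\omega w_2\cdots w_n}\ge\frac{h^n\,l_\omega}{C\,d_\omega|S|}. \tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:growth}}
By convexity of $p(S)$, the center of mass of $p(A)$ is $p(x_0)$ for some $x_0\in S$, and $A\subset S$. Fix $h>\sup_A(m-u)$, and let $y\in\dG(x)$ with $x\in A$. The function $g_y$ of \eqref{eq:g} is nonpositive on $S$, and $g_y(x)\ge-Lh$ by \eqref{eq:gdelta}. On every $m$-segment from $x_0$ to a point of $S$, Lemma \ref{lem:weights}(a) gives
\[
 g_y(x_t)\le(1-\tau)\,g_y(x_0).
\]
The point $x$ is the midpoint of one such segment, so $g_y(x_0)\ge-2QLh$. Now let $t\searrow0$ on an arbitrary such segment and use \eqref{eq:derivative}. We find a structural $C_1$ with
\[
 \ip{\xi}{q}\le C_1h\quad\text{for all }\xi\in A'=p(A)-p(x_0),\quad q\in P=q_{x_0,m(x_0)}(\dG(A)).
\]
The function $\ip{\cdot}{q}$ has mean zero on $A'$, so its absolute value has mean at most $2C_1h$.

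We may assume $|P|>0$. Choose $q_1,\dots,q_n\in P^{\cl}$ maximizing $\Delta=|\det(q_1,\dots,q_n)|$. Cramer's rule gives $|P|\le2^n\Delta$. By Chebyshev's inequality, at least half of $A'$ lies in the set where $|\ip{\xi}{q_i}|\le4nC_1h$ for all $i$. That set has volume $(8nC_1h)^n/\Delta$. Hence $|A'|\,|P|\le Ch^n$, and the theorem follows on letting $h\searrow\sup_A(m-u)$. \qed

\end{document}
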